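# Scalarized qOS-extremal black holes: a no-hair theorem and infinitely many branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and non-existence results for scalarized quantum Oppenheimer-Snyder (qOS)-extremal black holes in the Einstein-Gauss-Bonnet-scalar theory with coupling function $f=2(\lambda\phi^2-\zeta\phi^4)$. Backreaction is included exactly, from the horizon to spatial infinity. For the quadratic coupling, the single branch predicted for $\lambda<0$ does not exist at any amplitude. For $\lambda>0$ there are infinitely many regular scalar clouds, and each generates a branch of asymptotically flat extremal black holes. For the quartic coupling, the scalarized throat with the larger entropy never belongs to a black hole with nonconstant scalar, while the other one does when $|\zeta|$ is large. Below the Breitenlohner-Freedman bound, a single such theory has infinitely many extremal black holes with the same charge and entropy.

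## 1 Introduction

The qOS black hole describes the exterior of a collapsing dust ball in loop quantum cosmology [1]. Its metric also solves Einstein gravity coupled to a nonlinear electrodynamics (NED) with magnetic charge $P$ [2]. It becomes extremal at the mass $M_e=2r_e/3$, where $r_e$ is the horizon radius.

A scalar coupled to the Gauss-Bonnet (GB) term can make a black hole tachyonically unstable and give it hair [3]. Charged black holes admit both GB$^+$ and GB$^-$ scalarization, according to the sign of the coupling $\lambda$. Non-extremal scalarized solutions were constructed numerically in [4,5], and the onset for qOS black holes was studied in [6].

The extremal case was addressed by Myung [7]. For the quadratic coupling he obtained the sufficient instability condition $M\le0.96\sqrt{-\lambda}$ and predicted a single branch of scalarized qOS-extremal black holes. Scalar clouds were found only in the AdS$_2\times S^2$ throat, where they diverge at the horizon, and the construction of the black holes was left open. In [8] he adopted the NED action and a quartic coupling. Sen's entropy function [9] then gave scalarized throats for both signs of $\lambda$, and the positive one was preferred on entropic grounds. Whether these throats connect to an asymptotically flat region was not determined. For a related extremal background, the Breitenlohner-Freedman (BF) bound was recently shown to be an exact instability threshold [10], again for a linear test field.

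In this work, we solve the existence problem for the full nonlinear equations in the static, spherically symmetric sector. We denote the horizon value of the scalar by $\phi_h$. The precise meaning of a scalarized extremal black hole is given in Section 2.2.

**Result A (no hair).** For $\lambda<0$ and $\zeta\ge0$ there is no scalarized extremal black hole. For $\lambda>0$, every such black hole has $\phi_h=0$. No smallness assumption is made.

**Result B (GB$^+$ branches).** The qOS-extremal black hole supports regular scalar clouds $u_n$ with $n$ nodes at couplings $\lambda_0<\lambda_1<\dots\to\infty$, where $3/4<\lambda_0/r_e^2<1.35$. For any $\zeta$, including $\zeta=0$, each cloud generates a branch of scalarized extremal black holes with $n$ nodes. The branch is parametrized by a small $\kappa>0$, with
$$\phi=\sqrt\kappa\,[u_n+O(\kappa)],\qquad \lambda=\lambda_n+O(\kappa),\qquad M=M_e+O(\kappa^2).$$
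The metric and the scalar are $C^2$ up to the horizon.

**Result C (GB$^-$ black holes).** Fix $\lambda<0$ and let $\zeta<0$.

1. For each $n\ge0$ and all sufficiently large $|\zeta|$, there is a scalarized extremal black hole with $n$ nodes and $\phi_h=\sqrt{\lambda/2\zeta}$.
2. If the BF bound is violated, that is, if $\lambda<-r_e^2/32$, one lower bound on $|\zeta|$ works for all $n$ simultaneously. The solutions can be chosen so that their masses satisfy $M_0<M_e$ and $M_n\to M_e$.

Several ideas come from earlier work. The link between attractor throats and a positive effective mass is known from [11]. Extremal solutions labelled by their nodes were found numerically in the Einstein-Maxwell-scalar theory, where the family was presumed to be infinite [12]. Towers of states below the AdS$_2$ BF bound appear in [13] and, in holography, in [14]. Our proofs use classical invariant-manifold and shooting methods [15,16] and need no numerical input.

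## 2 qOS-extremal black hole and its deformations

### 2.1 Field equations

We take the theory of [8],
$$\mathcal L=\frac1{16\pi}\Big[R-2(\partial\phi)^2+f(\phi)\mathcal R^2_{\rm GB}-2\xi\mathcal F^{3/2}\Big],\qquad f=2(\lambda\phi^2-\zeta\phi^4),\tag{1}$$
with $\mathcal F=F_{\mu\nu}F^{\mu\nu}$ and $\xi=3\alpha/(2^{3/2}P)$. The monopole $F_{\theta\varphi}=P\sin\theta$ solves the NED equation on every spherical metric. Its energy-momentum tensor is
$$T_\mu^{\ \nu}=\frac{r_e^4}{r^6}\,{\rm diag}[-1,-1,2,2],\qquad r_e^4=3\alpha P^2.\tag{2}$$
The matter enters below only through Eq. (2). Our results for $\zeta=0$ therefore apply also to the equations of [7], with its quantum parameter identified as $r_e^4/3M^2$.

From now on we set $r_e=1$ and $z=1/r$. The bald extremal black hole has $M_e=2/3$ and metric function
$$g=1-\tfrac43z+\tfrac13z^4=(1-z)^2\big(1+\tfrac23z+\tfrac13z^2\big).\tag{3}$$
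We keep the last factor, which was dropped in [7]. The GB term of this metric defines the weight
$$w\equiv r^4\bar{\mathcal R}^2_{\rm GB}=\tfrac{16}3z^2(4-10z^3+3z^6)=\frac{dJ}{dz},\qquad J=\tfrac{16}9z^3(4-z^3)(1-z^3).\tag{4}$$
It is positive for $0<z<z_0$ and negative for $z_0<z\le1$, where $z_0^3=(5-\sqrt{13})/3$.

For the scalarized solutions we write
$$ds^2=-a(x)^2dt^2+N(x)^2dx^2+r(x)^2d\Omega_2^2,\qquad\phi=\phi(x).$$
Up to a constant factor and a total derivative, Eq. (1) reduces to
$$L=aN(1-r^{-4})+\frac{a\dot r^2+2\dot a r\dot r-ar^2\dot\phi^2}{N}+\frac{4\dot a\dot f}{N}\Big(1-\frac{\dot r^2}{N^2}\Big),\tag{5}$$
where a dot is $d/dx$. After variation we set $N=1$ and define
$$v=\dot r,\qquad h=1-v^2,\qquad H=\dot a/a,\qquad S=\dot H+H^2 .$$
The equations for $a$, $r$ and $\phi$ are
$$\begin{aligned}
\tfrac{d}{dx}\big[2rv+4h\dot f\big]&=1+v^2-r^{-4}-r^2\dot\phi^2,\\
\big(\tfrac d{dx}+H\big)\big[v+Hr-4Hv\dot f\big]&=Hv+2r^{-5}-r\dot\phi^2,\\
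\big(\tfrac d{dx}+H\big)\big[r^2\dot\phi-2hHf_\phi\big]&=-2hHf_{\phi\phi}\dot\phi .
\end{aligned}\tag{6}$$
The equation for $N$ is the constraint
$$C\equiv h-r^{-4}-2Hrv+r^2\dot\phi^2-4H\dot f(1-3v^2)=0.\tag{7}$$
The product $aC$ is minus the energy of the Lagrangian (5), so it is conserved by Eqs. (6).

To control the backreaction, we rescale
$$\phi=\sqrt\kappa\,\psi,\qquad f=\kappa W,\qquad W=2(\lambda\psi^2-\hat\zeta\psi^4),\qquad\hat\zeta=\kappa\zeta,$$
and regard $(\lambda,\hat\zeta,\kappa)$ as independent parameters. Expanding Eqs. (6) gives
$$2(r-4\kappa v\dot W)\ddot r+4\kappa h\ddot W=h-r^{-4}-\kappa r^2\dot\psi^2,\tag{8}$$
$$(r-4\kappa v\dot W)S+(1-4\kappa H\dot W)\ddot r-4\kappa Hv\ddot W=2r^{-5}-Hv-\kappa r\dot\psi^2,\tag{9}$$
$$r^2\ddot\psi+(Hr^2+2rv)\dot\psi=2W_\psi\,(hS-2Hv\ddot r).\tag{10}$$

These equations are linear in $(\ddot r,S,\ddot\psi)$. Wherever $\kappa W_\psi=0$, their matrix is triangular with diagonal $(2r,r,r^2)$. Near all such points they define an analytic autonomous flow for
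$$X=(r,v,H,\psi,\dot\psi),$$
which is also analytic in the parameters.

At $\kappa=0$ the metric decouples from the scalar. On the background (3), Eq. (10) then becomes the test-field equation
$$(g\psi_z)_z+w\,(\lambda\psi-2\hat\zeta\psi^3)=0.\tag{11}$$

### 2.2 Near-horizon geometry

We say that a solution has an *extremal horizon* if $a\to0$ as $x\to-\infty$, while $X$ tends to a finite limit with $r>0$. This requires a near-horizon limit, but not differentiability at the horizon. A *scalarized extremal black hole* is an asymptotically flat $C^2$ solution on $-\infty<x<\infty$, with $a,r>0$ and an extremal horizon, such that $\phi\not\equiv0$ and $\phi\to0$ at infinity.

If a function and its derivative both have finite limits as $x\to-\infty$, the derivative tends to zero. Hence $v\to0$ and $\dot\phi\to0$. Applying the same observation to the three square brackets in Eqs. (6) gives, in turn,
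$$r_h=1,\qquad H_h^2=2,\qquad f_\phi(\phi_h)=0.\tag{12}$$
Since $a\to0$, we have $H_h=+\sqrt2$. These are the AdS$_2\times S^2$ throats of [8]. They are fixed points $X_h$ of the flow, and the linearization about them reads
$$\delta\ddot r=2\delta r,\qquad\delta\dot H=-2\sqrt2\,\delta H-14\delta r-\sqrt2\,\delta\dot r,\qquad\delta\ddot\psi+\sqrt2\,\delta\dot\psi=4W_{\psi\psi}\,\delta\psi .$$
The five eigenvalues are
$$\sqrt2\,\{1,\,-1,\,-2,\,\gamma,\,-1-\gamma\},\qquad\gamma(\gamma+1)=2W_{\psi\psi}(\psi_h)=2f_{\phi\phi}(\phi_h).\tag{13}$$

For $W_{\psi\psi}(\psi_h)\ne0$ no eigenvalue has zero real part, so the invariant manifold theorem applies [15]. The orbits tending to $X_h$ as $x\to-\infty$ ($x\to+\infty$) locally form a smooth unstable (stable) manifold. It is tangent to the corresponding eigenspace and depends smoothly on the parameters, and the convergence is exponential.

Suppose now that $W_{\psi\psi}(\psi_h)>0$, and take $\gamma>0$. The local unstable manifold $\mathcal U$ is a two-dimensional graph over $(r-1,\psi-\psi_h)$. It has three properties that we shall use.

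- Every orbit in $\mathcal U$ satisfies Eq. (7), because $aC$ is constant and tends to zero.
- The curve $\psi=\psi_h$ in $\mathcal U$ consists of constant-scalar solutions. On every other orbit, $\psi-\psi_h$ keeps its sign within $\mathcal U$.
- At $\kappa=0$, orbits with $r>1$ have the metric (3), and orbits with $r=1$ have the exact throat metric.

We also need the regularity of these horizons. The affine parameter $\rho=\int_{-\infty}^xa\,dx$ is asymptotically proportional to $e^{\sqrt2x}$. In ingoing coordinates the metric is
$$ds^2=-a^2dt_+^2+2dt_+d\rho+r^2d\Omega_2^2 .$$
Along a given orbit, Eq. (10) is a linear equation for $\psi-\psi_h$ whose coefficients converge exponentially. By Levinson's theorem [16], its solutions have the exponents of the limiting equation. Thus $\psi-\psi_h$, $\dot\psi$ and $\ddot\psi$ are $O(\rho^\gamma)$.

Moreover, $\partial_\rho^2(a^2)=2S\to4$, and Eqs. (7) and (8) combine to
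$$(r-4v\dot f)\,\partial_\rho^2r=-2h\,\partial_\rho^2f-r^2(\partial_\rho\phi)^2=O(\rho^{2\gamma-2}).\tag{14}$$
Therefore the metric is $C^2$ up to the horizon if $\gamma>1$, and so is the scalar if $\gamma>2$. For every $\gamma>0$ the surface gravity $\lim\dot a$ vanishes. The static-frame curvature components $S$, $Hv/r$, $\ddot r/r$ and $h/r^2$ are bounded as well.

### 2.3 From the throat to infinity

We next show that spatial infinity is a regular point of the equations. Put
$$h=2mz,\qquad v=\sqrt{1-2mz},\qquad\chi=r^2\dot\psi,\qquad\mu=r^2H .$$
The constraint gives
$$\mu=\frac{2m-z^3+\kappa z\chi^2}{2v+4\kappa z^3W_\psi\chi(1-3v^2)},$$
so $(m-\mu v)/z$ is analytic at $z=0$. Define $Y_1,Y_2,Y_3$ by
$$\ddot r=mz^2+z^3Y_1,\qquad S=-2mz^3+z^4Y_2,\qquad\ddot\psi=-2v\chi z^3+z^4Y_3 .$$
Then Eqs. (8)–(10) become
$$\begin{aligned}
2Y_1&=-z^2-\kappa\chi^2+\kappa z^2B_1,\\
Y_1+Y_2&=(m-\mu v)/z+2z^2-\kappa\chi^2+\kappa z^2B_2,\\
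Y_3&=-\mu\chi-4z^2W_\psi\big[m(2m-zY_2)+\mu v(m+zY_1)\big].
\end{aligned}$$
Here $B_1$ and $B_2$ collect the GB terms. They are affine in the $Y_i$ with analytic coefficients, because $\dot W=O(z^2)$ and $\ddot W=O(z^3)$. The system is triangular at $\kappa=0$, so it determines the $Y_i$ analytically for small $\kappa$. Using $d/dx=-vz^2\,d/dz$, we obtain
$$m_z=Y_1,\qquad\psi_z=-\chi/v,\qquad\chi_z=-Y_3/v,\qquad(\ln a)_z=-\mu/v.\tag{15}$$

Equations (15) are regular on the closed interval $0\le z\le1/r_1$, for any $r_1>1$. Smooth dependence on data and parameters now gives the following statement.

**Continuation property.** Take a solution of Eq. (11) that exists on $[0,1/r_1]$. For nearby parameters, including small $\kappa$, all nearby data at $r=r_1$ with $C=0$ extend to $z=0$. The functions $m,\psi,\chi$ depend smoothly on $z$, the data and the parameters. After rescaling $t$, both $a^2$ and $v^2$ equal $1-2M/r+O(r^{-2})$, where $M=m(0)$.

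At $\kappa=0$, orbits of $\mathcal U$ that reach $r=r_1$ cross it transversally. Their data at $r_1$ therefore vary smoothly with the orbit and the parameters. To obtain a scalarized extremal black hole, it only remains to impose the single condition $\psi|_{z=0}=0$.

The mass can be computed to first order. Write $v^2=g+\kappa g_1+O(\kappa^2)$ and let a prime denote $d/dr$. With $h=1-g$, Eq. (8) gives
$$(rg_1)'=-r^2g\psi'^2+2hg'W'-(4hgW')' .$$
On $\mathcal U$, $v$ is a smooth function of $(r,\psi,\kappa)$ that equals $\sqrt g$ at $\kappa=0$. Hence $g_1=2\sqrt g\,\partial_\kappa v$ vanishes at the horizon. Integrating, and using $4(hg')'=-r^2\bar{\mathcal R}^2_{\rm GB}$, we find
$$\partial_\kappa M\big|_{\kappa=0}=\frac12\int_0^1\Big(g\psi_z^2-\frac12wW\Big)dz .$$
If $\psi(0)=0$, multiplying Eq. (11) by $\psi$ and integrating reduces this to
$$\partial_\kappa M\big|_{\kappa=0}=-\frac{\hat\zeta}2\int_0^1w\psi^4dz.\tag{16}$$

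## 3 Scalarizations

### 3.1 No-hair theorem

Here we set $\kappa=1$ and allow arbitrary amplitudes. Suppose that a solution has an extremal horizon with $f_{\phi\phi}(\phi_h)<0$. Both scalar eigenvalues in Eq. (13) then have negative real part, so the unstable manifold is one-dimensional.

The invariant set $\{\phi=\phi_h,\ \dot\phi=0\}$ already contains a one-dimensional unstable manifold, belonging to the eigenvalue $\sqrt2$. The two manifolds must coincide. Thus $\phi=\phi_h$ for all sufficiently negative $x$. On the given metric, Eq. (10) is a regular second-order equation for the scalar, so uniqueness gives $\phi\equiv\phi_h$ everywhere. We have shown that
$$f_{\phi\phi}(\phi_h)<0\quad\Longrightarrow\quad\phi\ \text{is constant}.\tag{17}$$

For $\lambda<0$ and $\zeta\ge0$, Eq. (12) forces $\phi_h=0$, where $f_{\phi\phi}=4\lambda<0$. Hence $\phi\equiv0$.

For $\lambda>0$, a nonzero $\phi_h$ must satisfy $\phi_h^2=\lambda/2\zeta$, where $f_{\phi\phi}=-8\lambda<0$. The scalar is then a nonzero constant and cannot vanish at infinity. This proves Result A.

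### 3.2 GB$^+$ scalarization

**Scalar clouds.** Let $\lambda>0$ and $\psi_h=0$. The linearized equation
$$(gu_z)_z+\lambda wu=0\tag{18}$$
has a regular singular point at $z=1$. Its bounded solution is
$$u(z;\lambda)=(1-z)^\gamma[1+O(1-z)],\qquad\gamma=\frac{\sqrt{1+32\lambda}-1}{2},$$
and it is analytic in $\lambda\ge0$. This mode grows away from the horizon, and for that reason it was discarded in the throat analyses of [7,8]. On the full geometry it can turn over in the region $w>0$. A cloud occurs when $u(0;\lambda)=0$.

Define an angle by $u=\varrho\sin\vartheta$ and $-gu_z=\varrho\cos\vartheta$, with $\vartheta\to\pi/2$ at the horizon. As $z$ decreases, $\vartheta$ crosses multiples of $\pi$ only upward. Its value $\Theta(\lambda)$ at $z=0$ is continuous, and $\Theta(0)=\pi/2$. Sturm comparison on a subinterval of $(0,z_0)$ shows that $\Theta\to\infty$ as $\lambda\to\infty$.

Differentiating Eq. (18) with respect to $\lambda$ gives $[g(u_zu_\lambda-uu_{\lambda z})]_z=wu^2$. At a cloud, it follows that
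$$\varrho(0)^2\,\frac{d\Theta}{d\lambda}=-u_z(0)\,u_\lambda(0)=\int_0^1wu^2dz=\frac1\lambda\int_0^1gu_z^2dz>0.\tag{19}$$
So each value $\Theta=(n+1)\pi$ is attained exactly once, even though $w$ changes sign. This defines $\lambda_0<\lambda_1<\dots\to\infty$ and clouds $u_n$ with exactly $n$ nodes.

**Bounds on $\lambda_0$.** Let $Y=1-2z^3-2z^4$ and $y=(1-z)Y/z$. Direct expansion gives
$$y_z+\frac{Y^2}{z^2}+\frac34w=-4z(1-z)Q,$$
where
$$Q=(1-2z^2)^2+\big(z-\tfrac12\big)^2+6\big(z^3-\tfrac13\big)^2+3z^5(1-z)+\tfrac1{12}>0\quad\text{on }[0,1].$$
For a cloud, $yu^2$ vanishes at both ends. Integrating by parts and using $g\ge(1-z)^2$, we obtain
$$0\le\int_0^1\Big[(1-z)u_z-\frac{Yu}z\Big]^2dz<\int_0^1\Big(gu_z^2-\frac34wu^2\Big)dz=\Big(1-\frac3{4\lambda}\Big)\int_0^1gu_z^2dz .$$
Hence $\lambda_0>3/4$, which means that $\gamma>2$ for every cloud.

For the upper bound, take $\eta=z^2(1-z^3)^2$. Since $u_0$ has no nodes,
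$$\int_0^1(g\eta_z^2-\lambda_0w\eta^2)\,dz=\int_0^1gu_0^2\,\big[(\eta/u_0)_z\big]^2dz\ge0 .$$
The polynomial integrals are $\int g\eta_z^2=314/5187$ and $\int w\eta^2=1944/43225$. Therefore
$$\frac34<\lambda_0\le\frac{3925}{2916}<1.35 .\tag{20}$$

**Nonlinear branches.** Fix $n$, a radius $r_1$ slightly larger than $1$, and a small $s>0$. Consider the orbit of $\mathcal U$ through $(r,\psi)=(r_1,s)$, and normalize $u_n$ to equal $s$ at $r_1$. By the continuation property, the value of $\psi$ at infinity is a smooth function $\Psi(\lambda,\hat\zeta,\kappa)$ near $(\lambda_n,0,0)$.

For $\hat\zeta=\kappa=0$ the scalar equation is linear, so
$$\Psi(\lambda,0,0)=s\,\frac{u(0;\lambda)}{u(1/r_1;\lambda)} .$$
This vanishes at $\lambda_n$, and its $\lambda$-derivative there is nonzero by Eq. (19). For any fixed $\zeta$, the implicit function theorem solves $\Psi(\lambda,\kappa\zeta,\kappa)=0$ by a smooth function $\lambda(\kappa)$ with $\lambda(0)=\lambda_n$. For small $\kappa>0$, the corresponding orbit solves the full field equations and is a scalarized extremal black hole.

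Its properties follow from Section 2.

- The scalar has no zero within $\mathcal U$. On $[0,1/r_1]$, $\psi$ is $C^1$-close to $u_n$, whose zeros are simple. Hence it has exactly $n$ nodes and a nonzero $1/r$ tail.
- The inequality $\gamma>2$ persists, so the metric and scalar are $C^2$ up to the horizon.
- The mass equals $M_e$ whenever $\kappa=0$, and the right side of Eq. (16) vanishes at the branch point. Hence $M=M_e+O(\kappa^2)$.

This proves Result B.

### 3.3 GB$^-$ scalarization with quartic coupling

For $\lambda<0$, Result A leaves only the case $\zeta<0$. We choose $\kappa=\lambda/2\zeta$, so that $\hat\zeta=\lambda/2$ and large $|\zeta|$ means small $\kappa$. There is a bald throat $X_0$ at $\psi=0$, and a scalarized throat $X_1$ at $\psi=1$ with $\gamma(\gamma+1)=16|\lambda|$.

We label orbits in the unstable manifold of $X_1$ by an angle $\beta$, starting them at
$$(r-1,\,1-\psi)=\delta\,(\cos\beta,\,\sin\beta)$$
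with $\delta$ small and fixed. At $\kappa=0$, the orbits with $|\beta|<\pi/2$ obey
$$(g\psi_z)_z=|\lambda|\,w\,\psi(1-\psi^2).\tag{21}$$
Those with $\beta=\pm\pi/2$ stay in the throat and obey
$$\ddot\psi+\sqrt2\,\dot\psi+16|\lambda|\,\psi(1-\psi^2)=0.\tag{22}$$

For any $\kappa$, write $\psi=\varrho\sin\theta$ and $\chi=\varrho\cos\theta$, with $\theta=\pi/2$ at $X_1$. Uniqueness for Eq. (10) ensures $\varrho\neq0$. At a zero of $\psi$ one has $\dot\theta=1/r^2>0$, so $\theta$ crosses multiples of $\pi$ only upward. An orbit reaching infinity is therefore a black hole with $n$ nodes exactly when its final angle is $\theta_\infty=(n+1)\pi$. For $\beta=0$ we have $\psi\equiv1$ and $\theta_\infty=\pi/2$.

The continuation property and the intermediate value theorem yield the following rule.

**Persistence rule.** Suppose that at $\kappa=0$ all orbits in a closed interval of $\beta$ inside $(-\pi/2,\pi/2)$ reach $z=0$. Suppose also that $\theta_\infty-(n+1)\pi$ has opposite signs at its two ends. Then, for all small $\kappa>0$, this interval contains a scalarized extremal black hole with $n$ nodes.

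We apply this rule to $\beta<0$ at $\kappa=0$. Here $\psi>1$ near the horizon, and by Eq. (21) it increases outward as long as $z>z_0$. Let $(\beta_c,0]$, with $\beta_c\ge-\pi/2$, be the maximal interval of orbits that reach $z_0$.

On the orbit $\beta_c$, the scalar is unbounded. If $\beta_c>-\pi/2$, this is because a bounded solution could be continued to $z_0$. If $\beta_c=-\pi/2$, it is because $\psi$ increases and Eq. (22) has no equilibrium above $1$. By continuous dependence and the outward monotonicity, $\psi(z_0)\to\infty$ as $\beta\downarrow\beta_c$.

On $[0,z_0]$ we use the energy
$$E=\tfrac12(g\psi_z)^2+\tfrac14|\lambda|\,gw\,(\psi^2-1)^2,\qquad E_z=\tfrac14|\lambda|\,(gw)_z(\psi^2-1)^2 .$$
In the interior, $|E_z|\le|(\ln gw)_z|\,E$. Near either end point, $gw$ falls monotonically to zero, so $E$ does not increase toward that end. Thus $E\le{\rm const}\cdot E(z_*)$ throughout, for a fixed interior point $z_*$. This has two consequences. Every solution reaching $z_0$ continues to $z=0$. Also, $\psi(z_0)\to\infty$ forces $E(z_*)\to\infty$.

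Now set $k=E(z_*)^{1/4}$, $\psi=k\tilde\psi$ and $z=z_*+\tilde z/k$. As $k\to\infty$, Eq. (21) tends to $\tilde\psi_{\tilde z\tilde z}+c\,\tilde\psi^3=0$, with $c>0$ and fixed nonzero energy. Its solutions are periodic with simple zeros, so the number of zeros of $\psi$ diverges.

Hence $\theta_\infty\to\infty$ as $\beta\downarrow\beta_c$. For any $n$, the persistence rule applies to $[\beta,0]$ with $\beta$ close enough to $\beta_c$. This proves the first part of Result C.

### 3.4 Infinite tower below the BF bound

Let $\lambda<-1/32$. We now use the orbits with $\beta>0$, which run from the scalarized throat toward the bald one.

**A wall between the throats.** Take $\kappa=0$ and $\beta=\pi/2$. Equation (22) describes damped motion in the potential $4|\lambda|(2\psi^2-\psi^4)$, starting from its maximum at $\psi=1$. The energy strictly decreases, so $|\psi|<1$ and the orbit converges to $X_0$.

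Near $X_0$, Eq. (10) gives
$$\dot\theta=\cos^2\theta+\sqrt2\sin\theta\cos\theta+16|\lambda|\sin^2\theta+o(1),\tag{23}$$
uniformly for small $\kappa$. The quadratic form is positive definite precisely when $|\lambda|>1/32$. Hence $\dot\theta$ is bounded below by a positive constant in a fixed neighborhood $\mathcal N$ of $X_0$.

**Large node numbers.** By Eq. (13), $X_0$ has a four-dimensional stable manifold and a one-dimensional unstable manifold. For every $\kappa$, the $r>1$ half of the latter is the bald black hole.

Shrinking $\mathcal N$ if necessary, choose coordinates in it that straighten both manifolds and depend smoothly on $\kappa$. Let $\sigma$ be the unstable coordinate, taken positive on the bald exterior. Then $\dot\sigma=(\sqrt2+o(1))\sigma$, while the other four coordinates contract exponentially.

Consequently, there is a smaller neighborhood $\mathcal N'$ with the following property for all small $\kappa$. An orbit in $\mathcal N'$ with $\sigma>0$ and $C=0$ leaves $\mathcal N$ so close to the bald solution that the continuation property carries it to infinity. As its initial $\sigma$ tends to zero, its stay in $\mathcal N$ becomes infinitely long, and its exit data tend to the bald data.

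Choose a flow time $T$ after which the wall lies in $\mathcal N'$. Choose $\beta_1<\pi/2<\beta_2$ so that, for small $\kappa$, all orbits with $\beta\in[\beta_1,\beta_2]$ lie in $\mathcal N'$ at time $T$. Let $\sigma(\beta,\kappa)$ be their unstable coordinate at that time. At $\kappa=0$ the metric decouples, so $\sigma$ has the sign of $r-1$, which is the sign of $\cos\beta$. By continuity,
$$\sigma(\beta_1,\kappa)>0>\sigma(\beta_2,\kappa)$$
for all small $\kappa$. Let $\beta_*(\kappa)$ be the first zero of $\sigma$ in this interval. It describes a fully backreacted wall joining $X_1$ to $X_0$.

Every orbit with $\beta_1\le\beta<\beta_*$ is asymptotically flat, and $\theta_\infty$ is continuous on this interval. By Eq. (23), and because $\theta$ cannot fall back across a multiple of $\pi$,
$$\theta_\infty\to\infty\quad\text{as}\quad\beta\uparrow\beta_*(\kappa),\quad\text{at fixed }\kappa .$$
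At the other end, $\theta_\infty(\beta_1,\kappa)<n_0\pi$ for some integer $n_0\geq1$ independent of small $\kappa$. Hence all node numbers $n\ge n_0$ occur in one and the same theory.

The labels $\beta$ of these solutions tend to $\beta_*$ as $n\to\infty$, because $\theta_\infty$ is bounded on compact subintervals. Their exit data therefore tend to the bald data, and $M_n\to M_e$.

**Small node numbers.** It remains to treat the finitely many $n<n_0$. In Eq. (21), temporarily replace $\psi(1-\psi^2)$ by zero for $|\psi|\ge1$. All orbits with $0\le\beta<\pi/2$ then reach $z=0$. The angle $\theta_\infty$ is continuous and equals $\pi/2$ at $\beta=0$. It diverges as $\beta\uparrow\pi/2$, because the wall has infinitely many zeros by Eq. (23). Define
$$\beta'=\sup\{\beta:\theta_\infty<(n+1)\pi\},\qquad\beta''=\inf\{\beta>\beta':\theta_\infty>(n+1)\pi\}.$$
Then $\theta_\infty=(n+1)\pi$ on $[\beta',\beta'']$.

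A nonconstant solution that reaches $|\psi|=1$ does so with nonzero slope. It then continues with constant $g\psi_z$ and never returns. The solutions in $[\beta',\beta'']$ vanish at infinity, so they satisfy $|\psi|<1$ outside the horizon. The same holds for neighboring orbits, and all of these therefore solve the unmodified Eq. (21).

By the definition of $\beta'$ and $\beta''$, the persistence rule applies to a slightly larger interval. This imposes only finitely many further upper bounds on $\kappa$, so a single bound works for all $n\ge0$.

**Mass of the nodeless solution.** For $n=0$ and $\beta\in[\beta',\beta'']$, we have $0<\psi<1$ on $(0,1)$ and $\psi_z(0)>0$. By Eq. (21), $g\psi_z$ increases on $(0,z_0)$ and then decreases to zero at $z=1$. Thus $\psi_z>0$, and Eqs. (4) and (16) give
$$\partial_\kappa M\big|_{\kappa=0}=\frac{|\lambda|}4\int_0^1w\psi^4dz=-|\lambda|\int_0^1J\,\psi^3\psi_z\,dz<0.\tag{24}$$
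This sign persists on a slightly larger interval of $\beta$. Hence $M_0<M_e$ for small $\kappa>0$, which completes the proof of Result C.

## 4 Discussions

The existence of a scalarized qOS-extremal black hole is governed by the coupling function at the horizon. By Eqs. (12) and (17), $\phi_h$ must be a critical point of $f$ with $f_{\phi\phi}\ge0$.

For the quadratic coupling, this reverses the expectation of [7]. The tachyonic instability for $\lambda<0$ is present, but it has no static spherical scalarized endpoint with an extremal horizon. Non-extremal endpoints are not excluded. The extremal branches occur for $\lambda>0$, and there are infinitely many of them. They share the throat and the Wald entropy $\pi r_e^2$ of the bald black hole, so the entropy function cannot detect them.

For the quartic coupling, the positive throat preferred in [8] supports only a constant scalar. The negative throat is realized by asymptotically flat black holes for every $\lambda<0$, once $|\zeta|$ is large. For $M_e<\frac{8\sqrt2}{3}\sqrt{-\lambda}\simeq3.77\sqrt{-\lambda}$, infinitely many of them share the charge $P$ and the entropy $\pi(r_e^2+2\lambda^2/\zeta)$. The nodeless one constructed above is lighter than every bald black hole of that charge.

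These GB$^-$ solutions have a $C^2$ metric at the horizon for $|\lambda|>r_e^2/8$, and a $C^2$ scalar for $|\lambda|>3r_e^2/8$. The latter range contains the whole region $M_e\le0.96\sqrt{-\lambda}$ of [7]. For $|\lambda|\le r_e^2/8$ we have shown that the static-frame curvature is bounded, but we make no claim about infalling tidal forces.

The no-hair theorem holds at any amplitude. The existence proofs require a small amplitude or a large $|\zeta|$, and they give no explicit bound on either. The direction and end points of the GB$^+$ branches remain to be determined, as does the dynamical stability of all the solutions, including their Aretakis-type behavior.
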